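\documentclass[12pt]{article}

\usepackage{amssymb, latexsym, amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Explicit bi-Hermitian metrics on parabolic Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiki and Pontecorvo proved that the unbranched Kato surfaces carrying a bi-Hermitian metric with connected fundamental divisor are exactly the parabolic Inoue surfaces of real type. We give an elementary proof, in which the metric and the second complex structure are written down in terms of one explicit harmonic function.
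\end{abstract}

\section{Introduction}

A bi-Hermitian structure on a compact connected complex surface $S=(M,J_+)$ consists of a Riemannian metric and a second integrable complex structure $J_-$, with the same orientation as $J_+$, such that both are orthogonal and $J_-\neq\pm J_+$ somewhere. By a result of Apostolov--Gauduchon--Grantcharov \cite[Lemma 1, Prop. 2]{agg99}, see also \cite{po97}, it determines a {\it fundamental divisor} $\T\geq 0$ with
\begin{equation}\label{fund}
\operatorname{supp}\T=\{J_+=\pm J_-\},\qquad \mathcal O(\T)=K^{-1}\otimes\mathcal L .
\end{equation}
Here $K$ is the canonical bundle and $\mathcal L$ is a flat line bundle of {\it real type}, that is, one with positive constant transition functions. We write $\bt$ for the number of connected components of $\T$.

Among Kato surfaces, the first examples had $\bt=2$. They are the anti-self-dual metrics of LeBrun \cite{le91} on parabolic Inoue surfaces and those of Fujiki--Pontecorvo \cite{fp10} on parabolic and hyperbolic Inoue surfaces. Fujiki and Pontecorvo later showed \cite[Theorem 4.3]{fp16} that $\bt=1$ occurs on an unbranched Kato surface precisely when it is a parabolic Inoue surface of real type. Our purpose is to give a direct proof of this result, which is Theorem \ref{main} below.

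\medskip
The difficulty lies in the existence statement. The proof in \cite{fp16}, which is also the one reported in the survey \cite{po25} and the only one we know of, has three stages. It starts from an anti-self-dual bi-Hermitian metric, such as those obtained in \cite{fp10} by smoothing singular twistor spaces. This metric is locally conformally K\"ahler, and its Lee bundle is computed on the twistor space. Finally the metric is deformed by a theorem of Apostolov--Bailey--Dloussky \cite{abd15}, which solves a non-linear equation by a power series, using Hodge theory, Schauder estimates and elliptic regularity.

We need none of these stages. The universal cover of a parabolic Inoue surface has a meromorphic $2$-form $\Omega$ with poles only over the elliptic curve. We write down a closed real $2$-form $\Phi$ with positive $(1,1)$-part such that $(\Omega+\Phi)^2=0$. The $(1,1)$-part gives the metric, and $\Omega+\Phi$ gives $J_-$. The only analysis involved is the convergence of an infinite product and the implicit function theorem for one real unknown. Apart from (\ref{fund}), we quote only the classical description of the surfaces, recalled in Section 2. The necessity of the condition is a short intersection argument. It is not new, see \cite{fp14}, \cite{abd15}, \cite{fp16}, and we include it for completeness.

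\medskip
Several ideas in the construction come from earlier work. The form $\Phi$ is given by the Gibbons--Hawking ansatz \cite{gh78}, with infinitely many centres as in \cite{akl89}. Placing the centres along the orbits of a dilation of a half-space, and collapsing the circles over its boundary, is the idea of LeBrun \cite{le91}, who uses hyperbolic Green's functions. Streets--Ustinovskiy \cite{su20} extended the ansatz to generalized K\"ahler surfaces and recovered LeBrun's examples from it; away from the curves, our structure is locally a case of their ansatz. The passage from $2$-forms to bi-Hermitian structures goes back to \cite{agg99}, Hitchin \cite{hi07} and Gualtieri \cite{gu10}. What we add is the observation that a Euclidean potential, on a half-space {\it oblique} to the line of centres, produces $\bt=1$ directly on the prescribed complex surface.

\section{Unbranched Kato surfaces and the real type condition}

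A Kato surface is a minimal compact complex surface $S$ with $b_2(S)>0$ which contains a global spherical shell. It has $\pi_1(S)\cong\Z$ and $K^2=-b_2(S)$. A flat line bundle on $S$ is holomorphically trivial only if its monodromy is trivial \cite{ko}. The flat bundles therefore form a subgroup $\C^*$ of $\operatorname{Pic}(S)$, and those of real type form the subgroup $\R^{>0}$.

The surface is {\it unbranched} if each of its rational curves lies in a cycle. Such surfaces are of the following kinds \cite{dl84}, \cite{en81}, \cite{na84}; see also \cite[\S 3]{fp10}.

\begin{enumerate}
\item[(a)] {\it Hyperbolic Inoue} and {\it half Inoue} surfaces. The sum $B$ of all the curves consists of two disjoint cycles in the first case and of one cycle in the second. Its intersection matrix is negative definite. The bundle $K\otimes\mathcal O(B)$ is trivial in the first case and has order exactly two in the second.
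\item[(b)] {\it Enoki} surfaces. The rational curves $C_i$ form a single cycle $C$, and $K\cdot C_i=0$ for all $i$. Either there is no other curve, or there is exactly one, an elliptic curve $E$ disjoint from $C$. In the latter case $S$ is a {\it parabolic Inoue} surface, and it is said to be of {\it real type} if $\mathcal O(C)$ is.
\end{enumerate}

\noindent{\it Coordinates on parabolic Inoue surfaces}

\smallskip
We use the standard toric model \cite[(1.1), (7.1)]{na84}. Let $X$ be the toric surface with dense torus $X^0=\{(z,w)\in\C^*\times\C^*\}$ which is covered by the chart $U_\infty=\{(z,w)\in\C^*\times\C\}$ and by the charts $U_m=\C^2$, $m\in\Z$, with coordinates
$$u=z^{-m}w,\qquad v=z^{m+1}w^{-1},\qquad\text{so that } z=uv .$$
Every parabolic Inoue surface with $b_2=n$ is a quotient $X/\langle\gamma\rangle$, where
\begin{equation}\label{gamma}
\gamma(z,w)=(\alpha z,\lambda z^n w),\qquad 0<|\alpha|<1 .
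\end{equation}
The constant $\lambda\in\C^*$ is usually taken to be $1$, but it can be given any value by rescaling $z$. The preimage of $C$ is the divisor of $z$, and the preimage of $E$ is $\tilde E=\{w=0\}\subset U_\infty$. Since $\gamma^*z=\alpha z$, the bundle $\mathcal O(C)$ is flat with multiplier $\alpha$. Hence {\it $S$ is of real type if and only if $0<\alpha<1$.}

The meromorphic form
$$\Omega=2i\,\frac{dw}{w}\wedge dz$$
equals $2i\,du\wedge dv$ on $U_m$. Thus it has no zeros and its polar divisor is $\tilde E$. Moreover $\gamma^*\Omega=\alpha\Omega$, so $\Omega/z$ descends to $S$ and shows that $K=\mathcal O(-C-E)$.

\section{A Gibbons--Hawking form on the universal cover}

Throughout this section we fix $n\geq1$ and $0<\alpha<1$. We first define a harmonic function of three variables, then map $X$ to its domain, and finally write down $\Phi$.

On $\R^3=\C\times\R$ we use coordinates $(z,s)$ with $z=x+iy$. For $p\in\R$ put
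$$r_p=\sqrt{|z|^2+(s-p)^2},\qquad a_p=r_p+(s-p),\qquad b_p=r_p-(s-p),$$
so that $a_pb_p=|z|^2$. The function $\log a_p$ is harmonic off the ray $\{z=0,\,s\leq p\}$, the function $\log b_p$ is harmonic off the ray $\{z=0,\,s\geq p\}$, and
$$\partial_s\log a_p=-\partial_s\log b_p=1/r_p .$$
Let $p_k=\alpha^{k/n}$ for $k\in\Z$, and let $\ell=s-x$. We work on the punctured half-space $H=\{\ell\geq0\}\setminus\{0\}$ and on its open subsets
$$H_m=\{(z,s):\ \ell>0,\ \text{ and }\ p_{m+1}<s<p_{m-1}\text{ if }z=0\},\qquad m\in\Z .$$
For a real constant $c$, define
\begin{equation}\label{Q}
Q=a_0^{\,c}\ \prod_{k\geq0}\frac{a_{p_k}}{a_{-p_k}}\ \prod_{k<0}\Big(\frac{4p_k^2}{|z|^2}\,\frac{a_{p_k}}{a_{-p_k}}\Big),\qquad h=\log Q .
\end{equation}

\begin{Lemma}\label{potential}
The function $h$ is harmonic on $\{z\neq0\}$, and the following hold.
\begin{enumerate}
\item For each $m$ we have $Q=|z|^{2m}a_{p_m}e^{q_m}$ with $q_m$ smooth on $H_m$.
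\item $Q(\alpha z,\alpha s)=\kappa|z|^{2n}Q(z,s)$ for a constant $\kappa>0$.
\item If $c$ is large enough, then
$$V:=h_s=\frac{c}{r_0}+\sum_{k\in\Z}\Big(\frac1{r_{p_k}}-\frac1{r_{-p_k}}\Big)$$
is a continuous function $H\to(0,+\infty]$.
\end{enumerate}
\end{Lemma}

\pf Let $f_k$ be the factor of index $k$ in (\ref{Q}). On compact subsets of $\{a_0>0\}$, an open set containing $H$, we have $f_k=1+O(\alpha^{|k|/n})$. For $k\to+\infty$ this follows from $|a_{\pm p}-a_0|\leq 2p$. For $k\to-\infty$ it follows from $f_k=4p_k^2/(b_{p_k}a_{-p_k})$, because $b_p$ and $a_{-p}$ are $2p+O(1)$ as $p\to+\infty$. Locally, then, a tail of $\sum\log f_k$ is a uniformly convergent series of harmonic functions. It has a harmonic sum and can be differentiated term by term.

On $H_m$ the functions $a_0$ and $a_{-p_k}$ are smooth and positive. So are $a_{p_k}$ for $k>m$ and $b_{p_k}$ for $k<m$. Substituting $a_{p_k}=|z|^2/b_{p_k}$ for all $k<m$ gives the first statement.

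The dilation by $\alpha$ changes $f_k$ into $f_{k-n}$, except that an extra factor $|z|^2/(4p_{k-n}^2)$ appears when $0\leq k<n$. This gives the second statement.

Finally, $r_0V-c$ is a continuous function $H\to(-\infty,+\infty]$ which is independent of $c$ and invariant under the dilation. It is bounded below because $H/\alpha^{\Z}$ is compact. This gives the third statement.
\epf

We fix such a $c$, take $\lambda=\sqrt{\alpha\kappa}$ in (\ref{gamma}), and put $W=V+1/\ell$. The next lemma turns $s$ into a function on $X$.

\begin{Lemma}\label{moment}
There is a unique smooth function $s$ on $X$ such that
\begin{equation}\label{w}
|w|^2=\ell\,Q(z,s)\qquad\text{on }U_\infty .
\end{equation}
It satisfies $\gamma^*s=\alpha s$. The map $(z,s)$ sends $X$ into $H$ and $U_m$ into $H_m$, and on $U_m$ we have
\begin{equation}\label{uv}
|u|^2=a_{p_m}G,\qquad |v|^2=b_{p_m}/G,\qquad\text{where } G=\ell e^{q_m}.
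\end{equation}
\end{Lemma}

\pf Fix $z\neq0$. A solution of (\ref{w}) must have $\ell\geq0$. On this half-line $Q$ increases with $s$, so $\ell Q$ goes from $0$ to $\infty$, and its derivative is $Q(1+\ell V)>0$. Hence (\ref{w}) has a unique solution, which is smooth on $U_\infty$. Uniqueness and Lemma \ref{potential}(2) give $\gamma^*s=\alpha s$.

To extend $s$ from $X^0$ to $U_m$, write $a,b,r$ for $a_{p_m},b_{p_m},r_{p_m}$. On $X^0$, equation (\ref{w}) is equivalent to (\ref{uv}) by Lemma \ref{potential}(1). We claim that (\ref{uv}) has exactly one solution $(uv,s)\in H_m$ also when $uv=0$. On the axis $z=0$, the function $aG$ vanishes for $s\leq p_m$. It increases from $0$ to $\infty$ on $[p_m,p_{m-1})$, because its logarithmic derivative $W$ is positive and not integrable at $p_{m-1}$. Likewise $b/G$ vanishes for $s\geq p_m$ and, having logarithmic derivative $-W$, decreases from $\infty$ to $0$ on $(p_{m+1},p_m]$. This proves the claim.

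It remains to see that the solution is smooth on $U_m$. The pairs of non-negative numbers $(a,b)$ and $(|u|^2/G,\,|v|^2G)$ have the same product, so they are equal exactly when they have the same difference. Thus (\ref{uv}) is equivalent to
$$2(s-p_m)-\frac{|u|^2}{G(uv,s)}+|v|^2G(uv,s)=0 .$$
The left side is smooth in $(u,v,s)$. At a solution its $s$-derivative is $2+2r\,\partial_s\log G$, which equals $2rW>0$ if $r\neq0$ and $2$ if $r=0$. The implicit function theorem applies. The extensions to the various charts agree because $X^0$ is dense.
\epf

From now on, functions and forms on $H$ are pulled back to $X$ by $(z,s)$. For a function $f(x,y,s)$ we write $Df=f_y\,dx-f_x\,dy$, the partial derivatives being taken on $\R^3$. On $X^0$ define
\begin{equation}\label{Phi}
\eta=2\,d\arg w+Dh,\qquad \Phi=d\ell\wedge\eta+V\,(dx+ds)\wedge dy .
\end{equation}

\begin{Proposition}\label{form}
The form $\Phi$ extends to a smooth closed $2$-form on $X$ whose $(1,1)$-part $\omega$ is positive definite. It satisfies $\gamma^*\Phi=\alpha\Phi$, and $(\Omega+\Phi)^2=0$ on $X\setminus\tilde E$.
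\end{Proposition}

\pf We check the assertions on $X^0$ and then extend across the curves.

\smallskip
{\it On the torus.} Since $h$ is harmonic and $h_s=V$,
$$d\eta=V_x\,dy\wedge ds+V_y\,ds\wedge dx+V_s\,dx\wedge dy .$$
Both $d\ell\wedge d\eta$ and $dV\wedge(dx+ds)\wedge dy$ are therefore equal to $(V_s-V_x)\,dx\wedge dy\wedge ds$, and so $d\Phi=0$.

As $D\log|z|^2=-2\,d\arg z$, Lemma \ref{potential}(2) gives $\gamma^*Dh=Dh-2n\,d\arg z$, whence $\gamma^*\eta=\eta$. Also $\gamma^*V=V/\alpha$, while $x,y,s$ are multiplied by $\alpha$. Hence $\gamma^*\Phi=\alpha\Phi$.

Consider the $(1,0)$-form $\xi=2\,dw/w-(h_x-ih_y)\,dz$. Taking the logarithmic differential of (\ref{w}), we find
$$\xi=\rho+i\eta,\qquad \rho=\frac{d\ell}{\ell}+V\,ds=W\,d\ell+V\,dx .$$
Since $\Omega=i\,\xi\wedge dz$, we have
$$\re\Omega=dx\wedge\eta+dy\wedge\rho,\qquad \Omega\wedge\bar\Omega=4\,\rho\wedge\eta\wedge dx\wedge dy .$$
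Put $\tau=V/W\in(0,1)$. Substituting $d\ell=(\rho-V\,dx)/W$ into $\Phi=d\ell\wedge(\eta+V\,dy)+2V\,dx\wedge dy$ gives
\begin{equation}\label{type}
\Phi=\omega-\tau\re\Omega,\qquad \omega=\frac1W\,\rho\wedge\eta+(2-\tau)V\,dx\wedge dy .
\end{equation}
This $\omega$ is a positive $(1,1)$-form, and
\begin{equation}\label{vol}
\omega^2=\tau\Big(1-\frac\tau2\Big)\,\Omega\wedge\bar\Omega .
\end{equation}
It follows that $\Omega+\Phi=\omega+(1-\frac\tau2)\Omega-\frac\tau2\bar\Omega$ has square zero.

\smallskip
{\it Across the elliptic curve.} By (\ref{w}) we have $1/W=|w|^2/\big(Q(1+\ell V)\big)$, where $V$ and $Q(1+\ell V)$ are smooth and positive on $U_\infty$. Hence $\tau$ and $\tau\Omega$ are smooth on $U_\infty$, with $\tau=0$ on $\tilde E$. The forms $w\xi=2\,dw-w(h_x-ih_y)\,dz$ and $dz$ are a smooth frame of $(1,0)$-forms there, and
$$\omega=\frac i2\left(\frac{w\xi\wedge\overline{w\xi}}{Q(1+\ell V)}+(2-\tau)V\,dz\wedge d\bar z\right).$$
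So $\Phi$ is smooth and $\omega$ is positive on $U_\infty$.

\smallskip
{\it Across the rational curves.} Write
$$\Phi=(ds\wedge\eta+V\,dx\wedge dy)-\re\Omega+dy\wedge\frac{d\ell}{\ell}.$$
The last two terms are smooth on $U_m$, where $\ell>0$. For the first, let $a,b,r$ be as in the previous proof, and let $q=q_m$, $\theta_1=\arg u$, $\theta_2=\arg v$. From $h=m\log|z|^2+\log a+q$ and $D\log a=-(b/r)\,d\arg z$ we get
$$\eta=\frac{a\,d\theta_1-b\,d\theta_2}{r}+Dq,\qquad V=\frac1r+q_s .$$
Using $2r=a+b$, $2\,ds=da-db$ and $2\,dx\wedge dy=d(ab)\wedge(d\theta_1+d\theta_2)$, we obtain
$$ds\wedge\eta+V\,dx\wedge dy=d(a\,d\theta_1+b\,d\theta_2)+ds\wedge Dq+q_s\,dx\wedge dy .$$
By (\ref{uv}), $a\,d\theta_1=G^{-1}\im(\bar u\,du)$ and $b\,d\theta_2=G\im(\bar v\,dv)$. Hence $\Phi$ is smooth on $U_m$, and $\omega$ is semi-positive there by continuity. By Lemma \ref{potential}(3), $\tau=\big(1+1/(\ell V)\big)^{-1}$ extends continuously to $U_m$ with values in $(0,1]$. As $\Omega$ has no zeros, (\ref{vol}) shows that $\omega$ is non-degenerate, hence positive.

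The identities proved on $X^0$ persist by continuity.
\epf

\begin{Remark}\rm
The formulas have a simple origin. The Gibbons--Hawking hyperk\"ahler triple of $V$ is $\omega_1=dx\wedge\eta+V\,dy\wedge ds$ together with its cyclic permutations $\omega_2,\omega_3$. Then $\Phi=\omega_3-\omega_1$ has moment map proportional to $\ell$, and collapsing the circles over $\ell=0$ is a symplectic cut in the sense of Lerman \cite{ler95}; compare \cite{hu05} for cuts in generalized geometry. The forms $\Omega$ and $\Omega+\Phi$ are obtained from $\omega_1+i\omega_2$ and $\omega_3+i\omega_2$ by adding the same term $i\,d\ell\wedge dz/\ell$, which creates the pole.
\hfill$\bigtriangleup$
\end{Remark}

\section{Bi-Hermitian metrics with connected fundamental divisor}

The following is a version of the criterion in \cite[Theorem 2]{agg99}, \cite{hi07} and \cite[Theorem 6.2]{gu10}. On a surface it has a short proof.

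\begin{Lemma}\label{criterion}
On a complex surface $(X,J_+)$, let $\Omega$ be a meromorphic $2$-form with no zeros and with polar set $Z$. Let $\Phi$ be a smooth closed real $2$-form with positive $(1,1)$-part $\omega$, such that $(\Omega+\Phi)^2=0$ off $Z$. Then the Hermitian metric $g$ of $\omega$ has a unique positively oriented orthogonal complex structure $J_-$ for which $\Omega+\Phi$ has type $(2,0)$. It is integrable, it equals $J_+$ on $Z$, and it differs from $\pm J_+$ at every other point.
\end{Lemma}

\pf The complex self-dual forms of $g$ are $\Lambda^+_\C=\C\omega\oplus\Lambda^{2,0}\oplus\Lambda^{0,2}$. At each point, $J\mapsto\Lambda^{2,0}_J$ identifies the sphere of positively oriented orthogonal complex structures with the conic of lines of square zero in $\Lambda^+_\C$.

Choose locally a holomorphic function $f$ such that $f\Omega$ is holomorphic and nowhere zero. Then $\Psi=f\Omega+f\Phi$ is smooth and self-dual, and $\Psi^2=0$. On $Z=\{f=0\}$ it is a non-zero $(2,0)$-form, and off $Z$ it has the non-zero $(1,1)$-part $f\omega$. The line $\C\Psi$, which is independent of $f$, therefore defines a smooth almost complex structure $J_-$ with $J_-=J_+$ on $Z$ and $J_-\neq\pm J_+$ off $Z$.

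Off $Z$, every $(1,0)$-form $\beta$ of $J_-$ satisfies $\beta\wedge(\Omega+\Phi)=0$. As $\Omega+\Phi$ is closed, $d\beta\wedge(\Omega+\Phi)=0$, so $d\beta$ has no $(0,2)$-part. The Nijenhuis tensor of $J_-$ thus vanishes on a dense set, hence everywhere.
\epf

We can now prove the result of Fujiki and Pontecorvo.

\begin{Theorem}\label{main}
For an unbranched Kato surface $S$ the following are equivalent:
\begin{enumerate}
\item $S$ carries a bi-Hermitian structure with $\bt=1$;
\item $S$ is a parabolic Inoue surface of real type.
\end{enumerate}
The fundamental divisor of any such structure is the elliptic curve $E$.
\end{Theorem}

\pf Suppose that $\bt=1$, and let $\T$ and $\mathcal L$ be as in (\ref{fund}). In case (a) of Section 2, the divisor $\T-B$ is numerically trivial and supported on $B$, so $\T=B$ by negative definiteness. On a hyperbolic Inoue surface this contradicts $\bt=1$. On a half Inoue surface it makes $\mathcal L=K\otimes\mathcal O(B)$ an element of order two in $\R^{>0}$, which is impossible.

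So $S$ is an Enoki surface. Since $K\cdot\T=-K^2>0$ while $K\cdot C_i=0$, the divisor $\T$ contains a curve outside $C$. Hence $S$ is a parabolic Inoue surface, and $\T=jE$ for some $j\geq1$ by connectedness. From $K=\mathcal O(-C-E)$ we get $K\cdot E=-K^2=K\cdot\T$, so $j=1$. Therefore $\mathcal O(C)=\mathcal L^{-1}$ is of real type.

Conversely, let $S=X/\langle\gamma\rangle$ with $0<\alpha<1$. By Proposition \ref{form}, Lemma \ref{criterion} applies to $\Omega$ and $\Phi$ with $Z=\tilde E$, and gives $(g,J_\pm)$ on $X$. Since $\gamma$ is holomorphic and multiplies both forms by $\alpha$, it preserves $J_-$ and multiplies $g$ by $\alpha$. It also multiplies the smooth positive function $r_0=\sqrt{|z|^2+s^2}$ by $\alpha$. Hence $J_-$ and the metric
$$\frac{g}{r_0}=\frac1{r_0}\left(\frac{|\xi|^2}{W}+(2-\tau)V\,|dz|^2\right)$$
descend to a bi-Hermitian structure on $S$. Its locus $\{J_+=\pm J_-\}$ is exactly $E$, so $\bt=1$.
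\epf

\noindent{\bf Concluding remarks.} The construction shows where the real type condition enters. The function $Q$ is invariant under rotations of $z$, but the oblique half-space $s\geq x$ is preserved by $(z,s)\mapsto(\alpha z,|\alpha|s)$ only when $\alpha>0$. The method depends on the circle action $w\mapsto e^{i\theta}w$, and we make no claim about branched Kato surfaces, for which we refer to \cite{po25}.

\end{document}
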